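\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{propn}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of Rawson's theorem on Poonen's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rawson showed that, if a conjecture of Vojta holds, no polynomial $F \in \Q[x,y]$ maps $\Z \times \Z$ onto $\N$. We give a short proof that uses no classification of plane curves. Its main ingredients are the Riemann--Roch inequality and the fact that $F - c$ would have to be absolutely irreducible for every rational number $c$.
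\end{abstract}

Is there a polynomial $F \in \Q[x,y]$ with $F(\Z^2) = \N$? Poonen raised this question in 2009 \cite{poonen}, and Xiao and Yamagishi \cite{xy} trace it back to Lew in 1981. In three variables, Gauss's theorem on triangular numbers supplies such a polynomial. In two variables there is none of degree 4 \cite{xy} or 6 \cite{xiao}. Rawson \cite{rawson} excluded every degree by assuming a conjecture of Vojta \cite{vojta}, of which we need only the following case.

\begin{conj}[Vojta]
Let $V \subset \A^3$ be a smooth, geometrically irreducible surface over $\Q$. Suppose $V$ is of log general type, meaning that $K_{\tilde V} + D$ is big for a smooth compactification $\tilde V$ with simple normal crossing boundary $D$. Then $V \cap \Z^3$ is not Zariski dense in $V$.
\label{vojta}
\end{conj}

For the rest of the paper, $F \in \Q[x,y]$ is a polynomial such that
\begin{equation}
F(\Z^2) \text{ is bounded below and contains all sufficiently large integers,}
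\tag{$*$}
\end{equation}
and $X_n \subset \A^3$ is the surface $z^n = F(x,y)$. Subtracting an integer from $F$ preserves $(*)$. We prove the following unconditional statement.

\begin{theorem}
After a suitable integer is subtracted from $F$, the surface $X_n$ is, for every sufficiently large odd $n$, smooth, geometrically irreducible and of log general type, and its integral points are Zariski dense.
\label{main}
\end{theorem}

\begin{corollary}[Rawson]
If Conjecture~\ref{vojta} holds, then no polynomial satisfies $(*)$. In particular, there is no $F \in \Q[x,y]$ with $F(\Z^2) = \N$.
\end{corollary}

A proof of Vojta's conjecture has recently been announced \cite{openai}. We have not examined it and make no use of it.

Rawson's proof starts from Aoki's classification \cite{aoki} of the curves whose complement in $\A^2$ is not of log general type. He treats each class in turn, using the Abhyankar--Moh theorem, the normal forms of Miyanishi and Sugie, Serre's specialisation theorem for conics, the factorisation of plane automorphisms, and an approximation property of the real region $F < 0$. None of these is needed here. In Section 1 we prove density, and show that $F - c$ is absolutely irreducible for all $c \in \Q$. Suppose then that a general level curve of $F$ has genus $g$ and $s$ places at infinity. In Section 2, Riemann--Roch shows that $X_n$ is of log general type if $g \geq 1$ or $s \geq 3$. In Section 3, a computation of units excludes the two remaining cases.

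Several ideas are borrowed. The surfaces $X_n$, the density statement, the sign argument in Lemma~\ref{odd} and the reduction in Lemma~\ref{cover} are Rawson's, and we reprove them. Applying Hilbert's irreducibility theorem after a base change is a strategy of Tao, carried out by Bresciani \cite{bresciani} for bijections $\Q \times \Q \to \Q$. Xiao and Yamagishi \cite{xy} use prime values to exclude reducible quartics. The use of adjoint divisors is standard for open surfaces (compare \cite{wakabayashi}), and the link between reducible fibres and places at infinity is well known \cite{miysug, neunor}. Our contribution is to combine these so that the classification can be dropped.

\section{Integral Points Are Dense on $X_n$}
This section contains the arithmetic. We quote three classical theorems.
\begin{itemize}
\item (Hilbert irreducibility \cite[\S 9.7]{serre}.) Let $\Gamma$ be a geometrically integral curve over $\Q$, and $z : \Gamma \to \A^1$ a $\Q$-morphism of degree at least 2. Then $z(\Gamma(\Q))$ contains $O(N^\theta)$ of the integers $1, \ldots, N$, for some $\theta < 1$. In particular, the reciprocals of the positive integers in $z(\Gamma(\Q))$ have finite sum.
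\item (Dirichlet.) The reciprocals of the primes in a coprime residue class have infinite sum.
\item (Frobenius; see \cite{jordan}.) For any number field $k \neq \Q$, infinitely many primes are not the norm of an ideal of $\mathcal{O}_k$.
\end{itemize}

The lower bound in $(*)$ is used only through the next lemma.

\begin{lemma}
There are no $p, q \in \Q[T]$ such that $F(p,q)$ has odd degree and $(p(t_0), q(t_0)) \in \Z^2$ for some $t_0 \in \Q$.
\label{odd}
\end{lemma}
\begin{proof}
Translate $T$ so that $t_0 = 0$, and let $d$ be a common denominator of the coefficients of $p$ and $q$. Then $(p,q)$ maps $d\Z$ into $\Z^2$. A polynomial of odd degree is not bounded below on $d\Z$, so this contradicts $(*)$.
\end{proof}

\begin{lemma}
Let $n \geq 1$ be odd, and let $M$ be a set of positive integers with $\sum_{m \in M} 1/m = \infty$. For each $m \in M$, let $P_m \in \Z^2$ satisfy $F(P_m) = m^n$. Then the points $P_m$ are Zariski dense in $\A^2$.
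\label{dense}
\end{lemma}
\begin{proof}
If not, the points $(P_m, m) \in X_n$ lie on finitely many geometrically integral curves. One of these, $\Gamma$, contains $(P_m, m)$ for a set of $m$ whose reciprocals have infinite sum. Having infinitely many rational points, $\Gamma$ is defined over $\Q$, and by Hilbert irreducibility $z$ has degree 1 on it. So $x = p(z)$ and $y = q(z)$ on $\Gamma$, where $p, q \in \Q(T)$ satisfy $F(p,q) = T^n$, and $(p(m), q(m)) \in \Z^2$ for infinitely many $m \in M$.

Write $p = p_0 + p_1$ with $p_0 \in \Q[T]$ and $p_1(\infty) = 0$. For these $m$, the numbers $p_1(m)$ have bounded denominators and tend to 0, so they eventually vanish. Hence $p$ is a polynomial, and likewise so is $q$. This contradicts Lemma~\ref{odd}.
\end{proof}

\begin{propn}
For every $c \in \Q$, the polynomial $F - c$ is irreducible over $\Qbar$.
\label{irred}
\end{propn}
\begin{proof}
Write $c = a/b$ in lowest terms with $b > 0$. For each large integer $m$, choose $P_m \in \Z^2$ with $F(P_m) = m$.

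Suppose $F - c$ is reducible over $\Q$, so that $e(bF - a) = GH$ for an integer $e \neq 0$ and non-constant $G, H \in \Z[x,y]$. Whenever $bm - a$ is prime, one of $G(P_m)$ and $H(P_m)$ divides $e$. Thus $P_m$ lies on the curve $\prod_d (G - d)(H - d) = 0$, where $d$ runs over the positive and negative divisors of $e$. By Dirichlet's theorem, this contradicts Lemma~\ref{dense} with $n = 1$.

Suppose instead that $F - c$ is irreducible over $\Q$ but not over $\Qbar$. Its factors are then conjugate, so $e(bF - a) = e' N_{k/\Q}(G)$ for a number field $k \neq \Q$, some $G \in \mathcal{O}_k[x,y]$ and non-zero integers $e, e'$. Given a prime $\ell \nmid bee'$, choose a large $m$ with $bm - a \equiv \ell \pmod{\ell^2}$. Then $\ell$ divides the norm of $G(P_m) \in \mathcal{O}_k$ exactly once, so some prime ideal has norm $\ell$. This contradicts Frobenius's theorem.
\end{proof}

\begin{corollary}
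For odd $n$, the surface $X_n$ is geometrically irreducible and its integral points are Zariski dense.
\label{xndense}
\end{corollary}
\begin{proof}
By Proposition~\ref{irred}, $z^n - F$ is an Eisenstein polynomial over $\Qbar[x,y]$. By Lemma~\ref{dense}, with $M$ the set of all large integers, the closure of $X_n \cap \Z^3$ has dimension 2.
\end{proof}

\section{Geometry of $X_n$ and Adjoint Divisors}
We now look for conditions that make $X_n$ of log general type. Recall that bigness is an open condition on $\Q$-divisors, and that it is preserved by adding an effective divisor or pulling back along a generically finite surjection \cite[\S 2.2]{lazarsfeld}. On a surface, an effective divisor with positive self-intersection is big, by Riemann--Roch.

Blow up $\PP^2_{\Q}$ at closed points above the line at infinity until $F$ extends to a morphism $f : S \to \PP^1$. The reduced boundary $D = S \setminus \A^2$ is geometrically connected and has simple normal crossings. It is big, since a multiple of it contains the pullback of the line at infinity.

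Call a fibre of $f$ \emph{good} if it is smooth and meets $D$ transversally, in finitely many points. By generic smoothness, all but finitely many fibres are good. A good fibre over $c \in \Q$ is the closure of the curve $F = c$, so it is geometrically irreducible by Proposition~\ref{irred}. Subtract an integer from $F$ so that $C = f^{-1}(0)$ is good. Then every $X_n$ is smooth. Let $g$ be the genus of $C$, and put
\[ s = C \cdot D \geq 1, \qquad L = K_S + C + D. \]

\begin{lemma}
If $L$ is big, then $X_n$ is of log general type for all large $n$.
\label{cover}
\end{lemma}
\begin{proof}
Choose a smooth compactification $Y$ of $X_n$, with simple normal crossing boundary $D'$, such that the projection to $\A^2$ extends to $\pi : Y \to S$. Let $C'$ be the closure of the curve $z = 0$, so that $\pi^* C \geq nC'$. A 2-form with logarithmic poles along $C + D$ pulls back to one with at most simple poles along $C' + D'$, and no others. Hence $K_Y + C' + D' \geq \pi^* L$ for compatible choices of canonical divisors, and so
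\[ K_Y + D' \geq \pi^*\left(L - \tfrac{1}{n} C\right). \]
The right hand side is big when $n$ is large.
\end{proof}

\begin{propn}
If $g \geq 1$ or $s \geq 3$, then $L$ is big.
\label{big}
\end{propn}
\begin{proof}
Let $B \neq 0$ be an effective divisor on the rational surface $S$. Since $h^2(K_S + B) = h^0(-B) = 0$, Riemann--Roch gives
\[ h^0(K_S + B) \geq 1 + \tfrac{1}{2} B \cdot (K_S + B) = p_a(B). \]
If $g \geq 1$, this shows that $K_S + C$ is linearly equivalent to an effective divisor. As $D$ is big, so is $L$.

Now let $g = 0$ and $s \geq 3$. Since $D$ is reduced and connected, $p_a(D) \geq 0$, and
\[ h^0(L) \geq p_a(C + D) = p_a(D) + s - 1 \geq 2. \]
So $|L|$ contains a pencil defined over $\Q$. Removing its fixed part and resolving its base points gives a morphism $\phi : S' \to \PP^1$. As $\Z^2$ is Zariski dense, there is a point $P \in \Z^2$, not a base point, that lies on a smooth fibre of $\phi$ and on a good fibre of $f$. Only one geometric component of that fibre of $\phi$ passes through $P$, so this component is defined over $\Q$. It has self-intersection 0. Its image in $S$ is therefore a geometrically integral curve $\Gamma$ over $\Q$ with
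\[ P \in \Gamma, \qquad \Gamma^2 \geq 0, \qquad L \sim \Gamma + E \text{ for some } E \geq 0. \]
If $L \cdot \Gamma > 0$, then $(L + r\Gamma)^2 > 0$ for large $r$. So $L + r\Gamma$ is big, and hence so is $(r + 1)L \sim (L + r\Gamma) + rE$, as required.

It remains to exclude $L \cdot \Gamma \leq 0$. In that case $\Gamma^2 = 0$, because $\Gamma$ is nef and so $\Gamma^2 \leq L \cdot \Gamma$. Adjunction then gives
\begin{equation}
2p_a(\Gamma) - 2 + C \cdot \Gamma + D \cdot \Gamma = L \cdot \Gamma \leq 0.
\label{adj}
\end{equation}
The fibre of $f$ through $P$ is irreducible, and it is not $\Gamma$ because $L \cdot C = s - 2 > 0$. So $C \cdot \Gamma \geq 1$. Also $D \cdot \Gamma \geq 1$, since $\Gamma$ is a complete curve meeting $\A^2$. By \eqref{adj}, both numbers equal 1. Thus $f : \Gamma \to \PP^1$ is an isomorphism, and the only point of $\Gamma$ on $D$ is the one above $\infty$. The inverse restricts to a polynomial map $(p,q) : \A^1 \to \A^2$ over $\Q$, which satisfies $F(p,q) = T$ and sends $F(P)$ to $P$. This contradicts Lemma~\ref{odd}.
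\end{proof}

\section{Rational Fibres with One or Two Punctures}
In this section we assume that $g = 0$ and $s \leq 2$, and reach a contradiction.

Let $k = \Qbar(F)$, and let $R$ be the ring obtained from $\Qbar[x,y]$ by inverting $F - t$ for all $t \in \Qbar$. It is the coordinate ring of the generic fibre of $F$ over $k$. By Tsen's theorem, a smooth projective curve of genus 0 over $k$ is isomorphic to $\PP^1_k$. So $\operatorname{Spec} R$ is $\PP^1_k$ with closed points of total degree $s$ removed. These points are $k$-rational: $R$ is a unique factorisation domain, whereas the complement of a point of degree 2 has class group $\Z/2\Z$. Hence $R^\times / k^\times \cong \Z^{s-1}$.

On the other hand, $R^\times$ is generated by $\Qbar^\times$ and the irreducible factors of the polynomials $F - t$, and different values of $t$ give different factors. Therefore
\begin{equation}
\Z^{s-1} \cong \bigoplus_{t \in \Qbar} U_t,
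\label{units}
\end{equation}
where $U_t$ is the free abelian group on the distinct irreducible factors of $F - t$, modulo the class of $F - t$. Note that $U_t = 0$ exactly when $F - t$ is irreducible.

\begin{lemma}
The case $g = 0$, $s = 2$ does not occur.
\label{two}
\end{lemma}
\begin{proof}
Since $\Z$ is indecomposable, \eqref{units} shows that $F - t$ is reducible for exactly one $t \in \Qbar$. This $t$ equals all of its Galois conjugates, so it is rational. This contradicts Proposition~\ref{irred}.
\end{proof}

In the last case it is classical that $F$ is a coordinate \cite{gutwirth}. We include a proof over $\Q$, by a standard division argument.

\begin{lemma}
The case $g = 0$, $s = 1$ does not occur.
\label{one}
\end{lemma}
\begin{proof}
By \eqref{units}, every $F - t$ is irreducible. The single puncture is defined over $\Q(F)$, so the generic fibre is an affine line over that field. That is, $\Q(F)[x,y] = \Q(F)[u]$ for some $u$. Clearing denominators, we may take $u \in \Q[x,y]$, and we choose such a $u$ of least total degree.

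We claim that $u$ is not constant on any curve $F = t$. If it took the constant value $\lambda$ there, then $(u - \lambda)/(F - t)$ would be a polynomial of smaller degree than $u$. So would its trace
\[ \sum_{\sigma} \frac{u - \sigma\lambda}{F - \sigma t} = \alpha u + \beta \in \Q[x,y], \]
where $\sigma$ runs over the embeddings of $\Q(t, \lambda)$ in $\Qbar$. Here $\alpha, \beta \in \Q(F)$ and $\alpha = \sum_\sigma (F - \sigma t)^{-1} \neq 0$. So $\alpha u + \beta$ is another generator, contrary to the choice of $u$.

Now write $h(F)\,x = A(F,u)$, with $h \in \Q[T]$ non-zero and coprime to $A \in \Q[T,W]$. If $h$ had a root $t$, then $A(t,W)$ would be a non-zero polynomial with $A(t,u) = 0$ on the irreducible curve $F = t$. This would make $u$ constant on that curve. So $h$ is constant and $x \in \Q[F,u]$, and in the same way $y \in \Q[F,u]$.

Thus $(F,u)$ is an automorphism of $\A^2$ over $\Q$. Its inverse, restricted to the line $u = u(0,0)$, gives $p, q \in \Q[T]$ with $F(p,q) = T$, both vanishing at $T = F(0,0)$. This contradicts Lemma~\ref{odd}.
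\end{proof}

By Lemmas~\ref{two} and~\ref{one}, either $g \geq 1$ or $s \geq 3$. Proposition~\ref{big} and Lemma~\ref{cover} then show that the smooth surface $X_n$ is of log general type for all large $n$. Together with Corollary~\ref{xndense}, this proves Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{bresciani} G. Bresciani, \emph{A higher dimensional Hilbert irreducibility theorem}, arXiv:2101.01090.

\bibitem{gutwirth} A. Gutwirth, \emph{An inequality for certain pencils of plane curves}, Proc. Amer. Math. Soc. 12 (1961), 631--638.

\bibitem{lazarsfeld} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{miysug} M. Miyanishi and T. Sugie, \emph{Generically rational polynomials}, Osaka J. Math. 17 (1980), 339--362.

\bibitem{neunor} W. D. Neumann and P. Norbury, \emph{Nontrivial rational polynomials in two variables have reducible fibres}, arXiv:math/9805093.

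\bibitem{openai} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, 11 December 2026, as cited in arXiv:2612.25347.

\bibitem{poonen} B. Poonen, \emph{Polynomial representing all nonnegative integers}, MathOverflow question 9731, 2009.

\bibitem{rawson} J. Rawson, \emph{On a problem posed by Bjorn Poonen}, arXiv:2403.09440.

\bibitem{serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, 3rd ed., Vieweg, 1997.

\bibitem{jordan} J.-P. Serre, \emph{On a theorem of Jordan}, Bull. Amer. Math. Soc. 40 (2003), 429--440.

\bibitem{vojta} P. Vojta, \emph{Diophantine Approximations and Value Distribution Theory}, Lecture Notes in Math. 1239, Springer, 1987.

\bibitem{wakabayashi} I. Wakabayashi, \emph{On the logarithmic Kodaira dimension of the complement of a curve in $\PP^2$}, Proc. Japan Acad. Ser. A 54 (1978), 157--162.

\bibitem{xiao} S. Y. Xiao, \emph{Sextic polynomials in two variables do not represent all non-negative integers}, arXiv:2310.20021.

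\bibitem{xy} S. Y. Xiao and S. Yamagishi, \emph{Quartic polynomials in two variables do not represent all non-negative integers}, arXiv:2307.05712.

\end{thebibliography}
\end{document}
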